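\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\newtheorem{ese}[Def]{Examples}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\bo}{\mathbf}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Reg}{\operatorname{Reg}}
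\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\DEF}{\operatorname{DEF}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\colim}{\operatorname{colim}}

\title{Regular Theories over Locally Presentable Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Barr and Makkai lead to a duality between small exact categories and definable categories. Lack and Tendas enriched this duality over varieties whose projective objects are closed under tensor product. We obtain such a duality over every locally presentable base, relative to a class of morphisms of the base which take the place of surjections. The result contains that of Lack and Tendas, and applies also to quasivarieties, posets, metric spaces, Banach spaces, categories, and simplicial sets. For 2-categories we may take the surjective equivalences as this class. This gives the embedding and image theorems for isoregular 2-categories which Gambino and Tendas left open. For the trivial fibrations of simplicial sets we show that the embedding theorem holds but the duality is false.
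\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The axioms of a {\em regular theory} say that certain equations have solutions; in other words, that certain maps built from a model are surjective. If models are to take values in a monoidal category $\V$, we must first decide which morphisms of $\V$ count as surjections.

\begin{es}
A partially ordered abelian group is divisible when multiplication by each $n>0$ is a surjective map of posets. Surjections of posets are not in general regular epimorphisms.
\end{es}

\begin{es}
A category has a terminal object when the full subcategory of its terminal objects maps to $1$ by a surjective equivalence. Here the relevant class is much smaller than that of the regular epimorphisms.
\end{es}

Over $\bo{Set}$, a regular theory is the same as a small regular category. Barr \cite{Bar86} showed that such a category embeds in the functors on its category of models, and Makkai \cite{Mak90} identified the image in the exact case. The resulting duality with definable categories is due to Prest and Rajani \cite{PR10} in the additive setting, and was formulated for ordinary categories by Kuber and Rosick\'y \cite{KR18}. Both cases are contained in the following result.

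\begin{teo}[Lack--Tendas, \cite{LT20}]\label{LT}
Let $\V$ be a symmetric monoidal finitary variety. Then $\DEF(-,\V)$ and $\Reg(-,\V)$ form a biequivalence between definable $\V$-categories and the opposite of the 2-category of small exact $\V$-categories.
\end{teo}

The hypothesis asks that $\V$ be Barr-exact, with a finitely presentable unit and a strong generator of finitely presentable regular projectives whose tensor products are again such. It excludes posets, metric spaces, categories, and simplicial sets. For quasivarieties, \cite{LT20} proves the embedding and image theorems and records that a definable $\V$-category can be recovered from its definable functors, but does not obtain a biequivalence.

Later work has enlarged the range of bases on the side of the models. Rosick\'y and Tendas \cite{RT24,RT25} characterize enriched injectivity classes and describe them logically, and Kamsma and Tendas \cite{KT26} prove a compactness theorem. As for embedding theorems, there is that of Chikhladze \cite{Chi11}, for regular epimorphisms stable under all finite powers, and a poset-enriched one of Marqu\`es and Reggio \cite{MR25}, which assumes enough projectives. Stefanich \cite{Ste23} treats $\infty$-categories, where limits are not strict. Gambino and Tendas \cite{GT26} introduce {\em isoregular} 2-categories, and leave open the theorems of Barr and Makkai for them.

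We take as base any $\V$ which is locally $\lambda$-presentable as a closed category, together with a {\em covering structure} (Definition \ref{cov}). This specifies a class of {\em covers} by a lifting property. It is {\em projective} if the covers are the maps which are surjective on $P$-valued points, for $P$ in a given set of objects. A regular $\V$-category comes with its own class of covers, and is exact if all its congruences are kernels of covers. The embedding theorem holds for every covering structure (Theorem \ref{Barr}), and our main result is:

\begin{teo}\label{intro}
Let $\V$ carry a projective covering structure, or let $\V=\bo{Cat}$ with the surjective equivalences as covers. Then
$$\DEF(-,\V):\V\text{-}\bo{DEF}\ \rightleftarrows\ \V\text{-}\bo{Ex}^{op}:\Reg(-,\V)$$
is a biequivalence. Every $\V$ which is locally $\lambda$-presentable as a closed category carries a projective covering structure.
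\end{teo}

The regular epimorphisms of a symmetric monoidal finitary variety give back Theorem \ref{LT}. Those of a quasivariety give the missing biequivalence. The surjections of posets give a duality for the exact categories of Kurz and Velebil \cite{KV17}, and there are similar dualities for metric and Banach spaces. For $\bo{Cat}$ we answer the two questions of \cite{GT26} (Theorem \ref{iso}).

One would like Theorem \ref{intro} to hold for all covering structures, but it does not: in Section \ref{simp} we disprove it for the trivial fibrations of simplicial sets. We also show there that one cannot keep all epimorphisms of simplicial sets as covers and simply forget about powers. So the freedom to choose the covers is needed.

The plan of the proof comes from \cite{Mak90,LT20}: we use weak reflections, the accessibility of a right Kan extension, and a large product. Enriched injectivity relative to a class of maps comes from Lack and Rosick\'y \cite{LR12}, and our kernels are modelled on the kernel--quotient systems of Bourke and Garner \cite{BG14}. The new ingredients are a notion of congruence which needs neither images nor exactness in $\V$ (Section \ref{reg}), an argument which generates all definable functors from such congruences (Section \ref{mak}), and a finiteness result for 2-functors preserving flexible limits (Section \ref{two}).

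\section{Background Notions}

We fix a regular cardinal $\lambda$; the finitary case is $\lambda=\omega$. The base $\V=(\V_0,\otimes,I)$ is symmetric monoidal closed and {\em locally $\lambda$-presentable as a closed category} \cite{Kel82}. This means that $\V_0$ is locally $\lambda$-presentable, and that the $\lambda$-presentable objects contain $I$ and are closed under $\otimes$. We write $\LL_\lambda$ for the $\lambda$-presentable objects of $\LL$, and $A^X$ and $X\cdot A$ for powers and copowers. A $\V$-category or $\V$-functor is {\em lex} if it has, or preserves, $\lambda$-small weighted limits. Essentially small $\V$-categories are called small.

\begin{teo}[Kelly, \cite{Kel82}]\label{kelly}
The locally $\lambda$-presentable $\V$-categories are, up to equivalence, those of the form $\LL=\Lex(\C,\V)$ with $\C$ small and lex. The ordinary category $\LL_0$ is then locally $\lambda$-presentable, and the $\lambda$-presentable objects, in either sense, are the representables $\widehat C=\C(C,-)$.
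\end{teo}

We use the following consequence. Let $\Q\subseteq\LL_\lambda$ be closed under $\lambda$-small weighted colimits. Then the functor $\LL\to\Lex(\Q^{op},\V)$, $L\mapsto\LL(-,L)$, becomes an equivalence when restricted to the $\lambda$-filtered colimits of objects of $\Q$.

For $q:Y\to X$ in $\V_\lambda$ and $f:A\to B$ in a lex $\V$-category, put
$$K_q(f)=A^Y\times_{B^Y}B^X,\qquad\text{with comparison map}\quad\langle q,f\rangle:A^X\to K_q(f).$$
In $\V$ itself, $K_q(f)$ is the hom-object $\V^\to(q,f)$ of the $\V$-category of arrows. A point $I\to K_q(f)$ is a lifting problem, and a factorization of it through $\langle q,f\rangle$ is a solution.

\section{Weak Reflections}

In this section $\LL$ is an ordinary locally $\lambda$-presentable category and $\X$ is a set of morphisms of $\LL_\lambda$. An {\em $\X$-complex} is a transfinite composite of pushouts of maps in $\X$, called its cells. It is {\em small} if it has fewer than $\lambda$ cells.

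Quillen's small object argument factors any morphism as an $\X$-complex followed by a map with the right lifting property with respect to $\X$. Applied to the maps $L\to1$, it gives a functor $R:\LL\to\LL$ and a natural $\X$-complex $r_L:L\to RL$ with $RL$ injective with respect to $\X$. The functor $R$ preserves $\lambda$-filtered colimits, since it is built by colimits from the identity and from hom-functors of $\lambda$-presentable objects.

The next lemma is a form of the fat small object argument of \cite{MRV14}.

\begin{lema}\label{fat}
Let $A\to S$ be an $\X$-complex with $A\in\LL_\lambda$. Then $S$ is a $\lambda$-filtered colimit, under $A$, of objects $A_s\in\LL_\lambda$ such that $A\to A_s$ is a small $\X$-complex and $A_s\to S$ is an $\X$-complex.
\end{lema}
\begin{proof}
Index the cells by ordinals $\beta$, identifying each ordinal with the set of its predecessors. By recursion we choose a $\lambda$-small closed set $s_\beta\subseteq\beta$ and a factorization of the $\beta$-th attaching map through $A_{s_\beta}$. Here a set $s$ is {\em closed} if $s_\gamma\subseteq s$ for all $\gamma\in s$, and $A_s$ is obtained from $A$ by attaching the cells in $s$ along the chosen factorizations. The choice is possible because the $\lambda$-small closed subsets of $\beta$ form a $\lambda$-directed poset with union $\beta$, so that the $\beta$-th stage of the complex is the colimit of the corresponding $A_s$. The same observation applies to $S$. Finally the chain $(A_{s\cup\beta})_\beta$ exhibits $A_s\to S$ as an $\X$-complex.
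\end{proof}

We call the $A_s$ the {\em small subcomplexes} of $S$.

\section{Covering Structures}

Let $\Lambda$ be a set of morphisms of $\V_\lambda$ which contains the codiagonal $\nabla:I+I\to I$. We always write $q:Y\to X$ for a typical element.

\begin{Def}
A morphism $m$ of a lex $\V$-category is an {\em embedding} if $\langle q,m\rangle$ is invertible for all $q\in\Lambda$. The {\em $\Lambda$-kernel} of $e:A\to C$ is the family of projections $K_q(e)\to A^Y$, for $q\in\Lambda$. A map $f:A\to B$ {\em respects} it if each composite $K_q(e)\to A^Y\to B^Y$ factors through $B^q:B^X\to B^Y$. We call $e$ {\em effective} if every such $f$ factors uniquely through $e$.
\end{Def}

Embeddings are monomorphisms, are stable under pullbacks and powers, and are detected by the representables. If $\Lambda=\{\nabla\}$, the three notions are those of monomorphism, kernel pair, and regular epimorphism.

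\begin{lema}\label{eff}
Effective maps are epimorphisms and are left orthogonal to embeddings. Two effective maps with the same domain and the same $\Lambda$-kernel are isomorphic.
\end{lema}
\begin{proof}
Let $e$ be effective. Any composite $ge$ respects the $\Lambda$-kernel of $e$; this gives the first and last claims. If $mf=ge$ with $m:B\to B'$ an embedding, then $K_q(e)\to B^Y$ factors through $K_q(m)\cong B^X$. So $f=de$ for a unique $d$, and $md=g$ since $e$ is an epimorphism.
\end{proof}

Given a set $\I$ of morphisms of $\V_\lambda$, a {\em cover} is a map of $\V$ with the right lifting property with respect to $\I$. An object $P\in\V_\lambda$ is {\em projective} if $\V_0(P,-)$ sends covers to surjections.

\begin{Def}\label{cov}
The pair $(\I,\Lambda)$ is a {\em covering structure} on $\V$ if:
\begin{enumerate}[(B1)]
\item $\langle i,e\rangle$ is a cover whenever $i\in\I$ and $e$ is a cover;
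\item for each $i\in\I$ there is a map $P\to I$, with $P$ projective, such that $P\otimes i\to i$ is a split epimorphism in $\V_0^\to$;
\item $\Lambda$ has fewer than $\lambda$ elements, $A^q$ is an embedding for all $A\in\V$ and $q\in\Lambda$, and every cover is effective.
\end{enumerate}
It is {\em projective} if $\I=\{0\to P\mid P\in\PP\}$ for some set of objects $\PP$.
\end{Def}

Condition (B2) is automatic if $I$ is projective. For $\Lambda=\{\nabla\}$, condition (B3) says just that covers are regular epimorphisms.

\begin{ese}\label{examples}
We take $\Lambda=\{\nabla\}$ unless stated otherwise.
\begin{enumerate}[(i)]
\item Let $\V$ be arbitrary, and let $\PP\subseteq\V_\lambda$ be dense in $\V_0$, contain $I$, and be closed under $\otimes$. Then (B1) and (B2) are clear. The fully faithful functor $\V_0\to[\PP^{op},\bo{Set}]$ preserves kernel pairs, reflects coequalizers, and sends covers to epimorphisms; so (B3) holds. One can always take $\PP=\V_\lambda$, and then the covers are the $\lambda$-pure epimorphisms. With $\lambda=\omega$ one can also take the finite products of simplices in $\bo{sSet}$, or the finite powers of the arrow category $\bo2$ in $\bo{Cat}$.
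\item Let $\V$ be a symmetric monoidal finitary quasivariety \cite{LT20}, with strong generator $\PP$, and let $\lambda=\omega$. The covers are the regular epimorphisms, and (B1) holds because tensor products of objects of $\PP$ are projective. For (B2), take a regular epimorphism $P\to I$ with $P$ a finite sum of objects of $\PP$. Then $P\otimes P'\to P'$ is a regular epimorphism, and so splits for $P'\in\PP$.
\item In $\bo{Pos}$, take $\lambda=\omega$, $\PP=\{1\}$, and $\Lambda=\{\nabla,\ 1+1\to\bo2\}$. The covers are the surjections and the embeddings are the order embeddings.
\item In the category $\bo{Met}$ of metric spaces, with infinite distances allowed, take $\lambda=\aleph_1$ and $\PP=\{1\}$. Let $\Lambda$ consist of $\nabla$ and the bijections from $1+1$ to the two-point spaces of positive rational diameter. The covers are the surjections and the embeddings are the isometric ones.
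\item In Banach spaces and linear contractions, take $\lambda=\aleph_1$ and $\PP=\{I\}$. The covers are the maps which are surjective on closed unit balls.
\item The {\em canonical} structure on $\bo{Cat}$ is given by $i_0:0\to1$, $i_1:1+1\to\bo2$, and the functor $i_2$ from the parallel pair onto $\bo2$. The covers are the surjective equivalences. For a cover $e$, the map $\langle i,e\rangle$ is either $e$ or invertible.
\item In $\bo{sSet}$, the inclusions $\partial\Delta^n\to\Delta^n$ give a structure whose covers are the trivial fibrations.
\end{enumerate}
The first five are projective. The last two may be taken with any $\lambda$.
\end{ese}

From now on we fix a covering structure, and write $\E\subseteq\V^\to$ for the full subcategory of covers.

\begin{obs}\label{unit}
Let $w:I\to K_i(f)$ be a lifting problem in $\V$, and let $P\to I$ be as in (B2). If $P\to I\to K_i(f)$ factors through $\langle i,f\rangle$, then $w$ has a solution. Indeed the square $P\otimes i\to i\to f$ has a diagonal, and we restrict this along the section $i\to P\otimes i$.
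\end{obs}

\begin{Def}
Let $i:U\to V$ be in $\I$, let $S$ and $T$ be objects of a $\V$-category $\D$, and let $U\to\D(S,T)$ be given. An {\em $\I$-inserter} of these data is an object representing $\D(-,S)\times_{\D(-,T)^U}\D(-,T)^V$.
\end{Def}

This is a weighted limit, equal to $S\times_{T^U}T^V$ when $\D$ is lex. For $i:0\to P$ it is $S\times T^P$. So for a projective structure, having or preserving products and $\I$-inserters means having or preserving products and powers by $\PP$. For the canonical structure on $\bo{Cat}$ we get binary products, inserters, and equifiers.

\begin{lema}\label{closure}
$\E$ is closed in $\V^\to$ under products, $\I$-inserters, and $\lambda$-filtered colimits.
\end{lema}
\begin{proof}
Products and $\lambda$-filtered colimits are clear from the lifting property. An $\I$-inserter of covers $e:S_1\to S_0$ and $e':T_1\to T_0$ is the composite
$$S_1\times_{T_1^U}T_1^V\longrightarrow S_1\times_{T_0^U}T_0^V\longrightarrow S_0\times_{T_0^U}T_0^V$$
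of a pullback of $\langle i,e'\rangle$ and a pullback of $e$.
\end{proof}

Let $\Q\subseteq\V^\to$ consist of the morphisms $q$ of $\V_\lambda$ such that $\langle q,m\rangle$ is invertible for every embedding $m$ of $\V$. Since embeddings are stable under powers, it is equivalent to ask that $q$ be left orthogonal to them in $\V_0$. The $\V$-category $\Q$ contains $\Lambda$ and the identities, and is closed under $\lambda$-small weighted colimits.

\begin{lema}\label{Q}$ $
\begin{enumerate}
\item For $q\in\Q$, in any lex $\V$-category, $\langle q,m\rangle$ is invertible for all embeddings $m$, and the maps $B^q$ and $K_q(f)\to A^Y$ are embeddings.
\item If $q_2q_1\in\Q$, with $q_2$ in $\V_\lambda$, then $q_2\in\Q$.
\item Each $X\in\V_\lambda$ admits a map $P\to X$ in $\Q$ with $P$ projective.
\item Each cover is a $\lambda$-filtered colimit in $\V^\to$ of objects of $\Q$.
\end{enumerate}
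\end{lema}
\begin{proof}
$(1)$. We may work representably, and so in $\V$. For $q'\in\Lambda$ we have $\langle q',B^q\rangle\cong\langle q,B^{q'}\rangle$, which is invertible by (B3). The projection $K_q(f)\to A^Y$ is a pullback of $B^q$.

$(2)$. This holds because embeddings are monomorphisms.

$(3)$. Factor $0\to X$ as an $\I$-complex $0\to S$ followed by a cover. The small subcomplexes $P_s$ of $S$ are projective. The embeddings are the maps right orthogonal to all $Z\otimes q$, with $Z\in\V_\lambda$ and $q\in\Lambda$. So they form the right class of a factorization system, and are closed under $\lambda$-filtered colimits. Factor each $P_s\to X$ accordingly through an embedding $X_s\to X$. Then $\colim X_s\to X$ is an embedding through which a cover factors, and is invertible by Lemma \ref{eff}. As $X$ is $\lambda$-presentable, some $X_s\to X$ is a split epimorphism, hence invertible. Thus $P_s\to X$ is in $\Q$.

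$(4)$. It suffices to show that any map $g\to e$ in $\V_0^\to$, from a morphism $g:Y\to X$ of $\V_\lambda$ to a cover, factors through an object of $\Q$. Choose $p:P\to X$ as in (3). Since $P$ is projective, $g\to e$ factors through $(g,p):Y+P\to X$, which is in $\Q$ by (2).
\end{proof}

\section{Regular $\V$-Categories}\label{reg}

\begin{Def}
A {\em regular} $\V$-category is a lex $\V$-category with a class of morphisms, called {\em covers}, such that:
\begin{enumerate}[(R1)]
\item the covers contain the isomorphisms, and are closed under pullback and under composites of continuous inverse chains of length less than $\lambda$;
\item if $e$ is a cover, so is $\langle i,e\rangle$ for each $i\in\I$;
\item if for each $i\in\I$ some cover factors through $\langle i,f\rangle$, then $f$ is a cover;
\item covers are effective.
\end{enumerate}
A $\V$-functor is {\em regular} if it is lex and preserves covers. These form the $\V$-category $\Reg(\C,\B)$, for $\C$ small.
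\end{Def}

For $\lambda=\omega$ the last part of (R1) is closure under composition; for larger $\lambda$ it is the condition used by Makkai \cite{Mak90}. The base $\V$ is regular, with (R3) given by Remark \ref{unit}. In general the covers are additional structure, but we shall see that for exact categories over quasivarieties, posets, and the canonical structure on $\bo{Cat}$, they are uniquely determined.

The {\em kernel} of a morphism $f$ in a lex $\C$ is the lex $\V$-functor $K(f):\Q^{op}\to\C$, $q\mapsto K_q(f)$. Its value at $1_I$ is the domain of $f$. Given $q:Y\to X$ in $\Q$, a map $i:U\to V$ in $\I$, and a square $i\to q$, let $q':Y+_UV\to X$ be the induced map. It lies in $\Q$ by Lemma \ref{Q}(2). We call $q\to q'$ an {\em elementary extension}; it is the pushout in $\V^\to$ of $i\to1_V$ along $i\to q$. Consequently $K_{q'}(f)\to K_q(f)$ is a pullback of $\langle i,f\rangle$.

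\begin{Def}
A {\em congruence} in a regular $\V$-category $\C$ is a lex $\V$-functor $\Q^{op}\to\C$ which sends elementary extensions to covers. We call $\C$ {\em exact} if every congruence is isomorphic to the kernel of a cover. The 2-category of small exact $\V$-categories, regular $\V$-functors, and $\V$-natural transformations is denoted $\V\text{-}\bo{Ex}$.
\end{Def}

The kernel of a cover is a congruence, by (R1) and (R2). In Section \ref{dual} we translate exactness into statements about equivalence relations and preorders.

\begin{prop}\label{kernel}
Taking kernels gives an equivalence between $\E$ and the full subcategory of $\Lex(\Q^{op},\V)$ consisting of the congruences. In particular $\V$ is exact.
\end{prop}
\begin{proof}
The functor $K$ is fully faithful on $\E$, by Lemma \ref{Q}(4) and the consequence of Theorem \ref{kelly} noted above. For the same reason any congruence has the form $K(e)$, where $e$ is a $\lambda$-filtered colimit of objects of $\Q$. We must show that $e$ is a cover.

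A lifting problem $i\to e$ factors as $i\to q\to e$ with $q\in\Q$. Let $q\to q'$ be the elementary extension, and $P\to I$ as in (B2). The composite $P\to I\to K_q(e)$ lifts along the cover $K_{q'}(e)\to K_q(e)$. So $P\to I\to K_i(e)$ factors through $\langle i,e\rangle$, and Remark \ref{unit} gives a solution.
\end{proof}

\section{Definable $\V$-Categories}\label{def}

\begin{Def}
Let $\LL$ be a locally $\lambda$-presentable $\V$-category and $\HH$ a set of morphisms of $\LL_\lambda$. The objects $T$ for which $\LL(h,T)$ is a cover for all $h\in\HH$ form a {\em definable subcategory} $\D$ of $\LL$. A $\V$-category equivalent to such a $\D$ is {\em definable}. A $\V$-functor is {\em definable} if it preserves products, $\I$-inserters, and $\lambda$-filtered colimits. With the $\V$-natural transformations, these form a 2-category $\V\text{-}\bo{DEF}$.
\end{Def}

By Lemma \ref{closure}, $\D$ is closed in $\LL$ under the three constructions. If $\C$ is small and regular, then $\Reg(\C,\V)$ is the definable subcategory of $\Lex(\C,\V)$ given by the maps $\widehat e$, for $e$ a cover. For Example \ref{examples}(ii), the definable categories and functors are those of \cite{LT20}.

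Fix $\D\subseteq\LL$ as above. For $L\in\LL$, write $E_L:\D\to\V$ for the restriction of $\LL(L,-)$. It is definable when $L\in\LL_\lambda$. A transformation between $\V$-functors $\D\to\V$ is called a cover if it is so pointwise. Such a transformation is effective: its components are, and a factorization through a pointwise epimorphism is automatically $\V$-natural.

For $i\in\I$ and $h\in\HH$, let $i\mathbin\square h$ be the pushout-product in $\LL$, so that $\LL(i\mathbin\square h,T)\cong\langle i,\LL(h,T)\rangle$. The objects of $\D$ are those which are injective, in the ordinary sense, with respect to the set $\X$ of these maps. Section 3 now gives $\X$-complexes $r_L:L\to RL$ with $RL\in\D$. By (B1), $E_g$ is a cover for $g\in\X$, and hence:
\begin{equation}\label{cell}
E_g\text{ is a cover for every $\X$-complex }g.
\end{equation}

\begin{obs}\label{size}
Since $\D_0$ is a small injectivity class, it is accessible \cite[4.7]{AR94}. So by \cite[2.19]{AR94} there are arbitrarily large regular $\kappa\geq\lambda$ such that each object of $\D$ is a $\kappa$-filtered colimit of objects of the small $\V$-category $\A=\D\cap\LL_\kappa$. A $\V$-functor $\D\to\V$ which preserves $\kappa$-filtered colimits is then the left Kan extension of its restriction to $\A$. Thus all hom-objects $[\D,\V](F,G)$ used below exist in $\V$, and we have a $\V$-category $\DEF(\D,\V)$ of definable functors. A map in it is a cover as soon as its components at $\A$ are.
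\end{obs}

\begin{lema}\label{local}
Let $A,B\in\LL_\lambda$ and let $\alpha:E_A\to E_B$ be $\V$-natural. There are a small $\X$-complex $c:A\to A'$ and a map $f:B\to A'$ with $\alpha E_c=E_f$.
\end{lema}
\begin{proof}
The map $\alpha_{RA}(r_A):B\to RA$ factors as $bf$, where $b:A'\to RA$ is a small subcomplex. By Yoneda $\alpha E_cE_b=E_fE_b$, and $E_b$ is an epimorphism by \eqref{cell}.
\end{proof}

\begin{teo}\label{finite}
If $G:\D\to\V$ preserves $\lambda$-filtered colimits, then so does the functor $L\mapsto[\D,\V](E_L,G)$ on $\LL$.
\end{teo}
\begin{proof}
Replacing $G$ by $G^Z$ for $Z\in\V_\lambda$, it suffices to consider the set $\bar G(L)$ of $\V$-natural transformations $E_L\to G$. Since $e=E_{r_L}:E_{RL}\to E_L$ is effective, Yoneda identifies $\bar G(L)$ with the set of $x:I\to GRL$ for which the corresponding $\widehat x:E_{RL}\to G$ respects the $\Lambda$-kernel of $e$.

For $q:Y\to X$ in $\Lambda$ we have $K_q(e)\cong E_{L_q}$, where
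$$L_q=Y\cdot RL+_{Y\cdot L}X\cdot L.$$
The map $E_{RL_q}\to E_{L_q}$ is effective and $G^q$ is an embedding. So, by Lemma \ref{eff}, the map $E_{L_q}\to G^Y$ induced by $\widehat x$ factors through $G^q$ if and only if its composite with $E_{RL_q}\to E_{L_q}$ does. By Yoneda, this composite corresponds to a map $x_q:Y\to GRL_q$, and it factors through $G^q$ if and only if $x_q$ factors through $q$.

The function $x\mapsto x_q$ is natural in $L$, and $q$ is an epimorphism by (B3). We therefore have a natural isomorphism between $\bar G(L)$ and the pullback of
$$\V_0(I,GRL)\longrightarrow\prod_{q\in\Lambda}\V_0(Y,GRL_q)\longleftarrow\prod_{q\in\Lambda}\V_0(X,GRL_q).$$
All three terms preserve $\lambda$-filtered colimits in $L$, because $R$ and $G$ do and $\Lambda$ has fewer than $\lambda$ elements. Hence so does $\bar G$.
\end{proof}

\begin{cor}\label{factor}
For such a $G$, every $E_L\to G$ factors through $E_L\to E_A$ for some map $A\to L$ with $A\in\LL_\lambda$.\qed
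\end{cor}

\begin{prop}\label{defexact}
$\DEF(\D,\V)$, with the pointwise covers, is an exact $\V$-category.
\end{prop}
\begin{proof}
It has $\lambda$-small limits, computed pointwise, and is regular because $\V$ is. A congruence in it gives, by Proposition \ref{kernel}, a $\V$-functor $e:\D\to\E$ such that $Ke:\D\to[\Q^{op},\V]$ is definable. By Lemma \ref{closure}, $\E$ has products, $\I$-inserters, and $\lambda$-filtered colimits, formed as in $\V^\to$. The functor $K$ preserves these and is fully faithful on $\E$, so $e$ preserves them too. Thus $e$ is a cover between definable functors, and its kernel is the given congruence.
\end{proof}

\section{Barr's Embedding Theorem}

Let $\C$ be a small regular $\V$-category, $\LL=\Lex(\C,\V)$, and $\D=\Reg(\C,\V)$. The evaluation functor $\ev:\C\to\DEF(\D,\V)$ sends $C$ to $E_{\widehat C}$, and is regular. The set $\X$ consists of the maps $\widehat{\langle i,e\rangle}$, for $e$ a cover. So by (R1) and (R2), every small $\X$-complex with domain $\widehat A$ has the form $\widehat c$ for a cover $c:A'\to A$.

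\begin{lema}\label{complete}
The functor $\ev$ reflects covers.
\end{lema}
\begin{proof}
Suppose that $Mf$ is a cover for every $M\in\D$. Fix $i\in\I$ and write $g:B\to A$ for $\langle i,f\rangle$. Then each $\V_0(I,Mg)$ is surjective. Taking $M=R\widehat A$, we find that $r_{\widehat A}$ factors through $\widehat g:\widehat A\to\widehat B$. By Lemma \ref{fat}, so does some small $\X$-complex $\widehat c$. This says that the cover $c$ factors through $g$, and so $f$ is a cover by (R3).
\end{proof}

\begin{teo}[Barr's Embedding]\label{Barr}
For any covering structure and any small regular $\V$-category $\C$, the functor $\ev:\C\to\DEF(\Reg(\C,\V),\V)$ is fully faithful and lex, and it preserves and reflects covers.
\end{teo}
\begin{proof}
As $\ev$ preserves powers by $\V_\lambda$, it suffices to show that its underlying functor is fully faithful. An embedding inverted by $\ev$ is a cover by Lemma \ref{complete}, and so is invertible by Lemma \ref{eff}. If $\ev f=\ev g$, the equalizer of $f$ and $g$ is a cover by Lemma \ref{complete}, hence an epimorphism; so $f=g$.

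Now take $\alpha:\ev A\to\ev B$. Lemma \ref{local} gives a cover $c:A'\to A$ and a map $f:A'\to B$ with $\alpha\circ\ev c=\ev f$. For $q\in\Lambda$, pull back the embedding $B^q$ along $K_q(c)\to A'^Y\to B^Y$. The resulting embedding is inverted by $\ev$, since $\ev f$ factors through $\ev c$. It is therefore invertible, and so $f$ respects the $\Lambda$-kernel of $c$. By (R4) we have $f=gc$ for some $g$, and $\ev g=\alpha$ because $\ev c$ is an epimorphism.
\end{proof}

Restricting to $\A$ as in Remark \ref{size} gives an embedding $\C\to[\A,\V]$ with the same properties, and with $\A$ small.

\section{Makkai's Image Theorem}\label{mak}

\begin{Def}
The covering structure is {\em adequate} if, for every definable subcategory $\D\subseteq\LL$ and every definable $F:\D\to\V$, there is a cover $E_A\to F$ with $A\in\LL_\lambda$.
\end{Def}

The next proof adapts the product argument of \cite[Section 8]{LT20}.

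\begin{prop}\label{projad}
Every projective covering structure is adequate.
\end{prop}
\begin{proof}
Take $\A$ as in Remark \ref{size}. Let $S\in\D$ be the product of the objects $T^P$, indexed by all $T\in\A$, $P\in\PP$, and $y:P\to FT$. Since $F$ preserves products and these powers, the maps $y$ are the components of a point $x:I\to FS$. The corresponding $\widehat x:E_S\to F$ sends the projection $P\to\D(S,T)$ indexed by $y$ to $y$ itself. By Corollary \ref{factor}, $\widehat x$ factors through some $\eta:E_A\to F$ with $A\in\LL_\lambda$. Then every $y$ lifts along $\eta_T$. So $\eta$ is a cover at the objects of $\A$, and hence everywhere.
\end{proof}

For the rest of this section and the next, we assume that the structure is adequate.

\begin{lema}\label{generate}
Let $\D\subseteq\LL$ be definable, and let $\B\subseteq\DEF(\D,\V)$ be a replete full subcategory such that:
\begin{enumerate}
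\item $\B$ contains $E_A$ for all $A\in\LL_\lambda$, and is closed under $\lambda$-small limits;
\item if $e:G\to F$ is a cover with $K_q(e)\in\B$ for all $q\in\Q$, then $F\in\B$.
\end{enumerate}
Then $\B=\DEF(\D,\V)$. Moreover $\DEF(\D,\V)$ is small.
\end{lema}
\begin{proof}
Let $F$ be definable, and choose a cover $e:E_A\to F$. Suppose first that there is an embedding $m:F\to H$ with $H\in\B$. For $q\in\Q$ the map $\langle q,m\rangle$ is invertible, so $K_q(e)\cong K_q(me)$. This is a $\lambda$-small limit of objects of $\B$, and so $F\in\B$ by (2).

For general $F$, each $K_q(e)$ is definable and embeds in $E_A^Y$, by Lemma \ref{Q}(1). So it lies in $\B$ by the first case, and again $F\in\B$.

For smallness, note that an embedding $m:F\to H$ is determined up to isomorphism by $me:E_A\to H$, by Lemma \ref{eff}. So each definable $H$ has only a set of embedded definable subobjects. An arbitrary $F$ is determined up to isomorphism by $A$ and by the subobjects $K_q(e)\to E_A^Y$ for $q\in\Lambda$.
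\end{proof}

\begin{teo}[Makkai's Image Theorem]\label{Makkai}
For a small regular $\V$-category $\C$, the functor $\ev:\C\to\DEF(\Reg(\C,\V),\V)$ is an equivalence if and only if $\C$ is exact.
\end{teo}
\begin{proof}
Necessity follows from Theorem \ref{Barr} and Proposition \ref{defexact}. Suppose that $\C$ is exact, and let $\B$ be the essential image of $\ev$. It satisfies (1) of Lemma \ref{generate}, since $\ev$ is fully faithful and lex. If $e$ is as in (2), then $K(e)\cong\ev\circ K'$ for a lex $K':\Q^{op}\to\C$. This is a congruence, because $\ev$ reflects covers. So $K'\cong K(e')$ for a cover $e'$ in $\C$. Now $e$ and $\ev e'$, viewed as $\V$-functors $\Reg(\C,\V)\to\E$, have isomorphic kernels. They are isomorphic by Proposition \ref{kernel}, and so the codomain of $e$ lies in $\B$.
\end{proof}

\section{Duality for Enriched Exact Categories}\label{dual}

\begin{prop}\label{recover}
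For definable $\D$, the evaluation functor $\D\to\Reg(\DEF(\D,\V),\V)$ is an equivalence.
\end{prop}
\begin{proof}
Put $\K=\DEF(\D,\V)$ and $\C=\LL_\lambda^{op}$, and identify $\LL$ with $\Lex(\C,\V)$. The functor $E:\C\to\K$ is lex and sends the maps of $\HH$ to covers. So restriction along it gives $E^*:\Reg(\K,\V)\to\D$. For $T\in\D$, the evaluation $\ev_T:\K\to\V$ is regular, with $E^*\ev_T\cong T$.

Write $T$ as a $\lambda$-filtered colimit of objects $A_j\in\LL_\lambda$. By Theorem \ref{finite} and Yoneda, the canonical map
$$(\operatorname{Lan}_ET)(F)\cong\colim_j\K(E_{A_j},F)\longrightarrow[\D,\V](E_T,F)\cong FT$$
is invertible. Thus $T\mapsto\ev_T$ is left adjoint to $E^*$, and the unit is invertible.

By the triangle identities, the counit $\varepsilon:\ev_{E^*N}\to N$ at a regular $N$ is invertible at each $E_A$. The objects of $\K$ at which $\varepsilon$ is invertible are closed under $\lambda$-small limits. They also satisfy (2) of Lemma \ref{generate}: both functors are regular, and a map between covers in $\V$ which induces an isomorphism of kernels is invertible. Hence $\varepsilon$ is invertible.
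\end{proof}

\begin{teo}\label{main}
For any adequate covering structure,
$$\DEF(-,\V):\V\text{-}\bo{DEF}\ \rightleftarrows\ \V\text{-}\bo{Ex}^{op}:\Reg(-,\V)$$
is a biequivalence.
\end{teo}
\begin{proof}
The $\V$-category $\DEF(\D,\V)$ is small and exact, by Lemma \ref{generate} and Proposition \ref{defexact}. For small regular $\C$, transposition identifies definable functors $\D\to\Reg(\C,\V)$ with regular functors $\C\to\DEF(\D,\V)$, since all the structure involved is pointwise. This gives a 2-adjunction whose unit and counit are the evaluation functors. They are equivalences in the respective 2-categories, by Proposition \ref{recover} and Theorems \ref{Barr} and \ref{Makkai}.
\end{proof}

Together with Example \ref{examples}(i) and Propositions \ref{projad} and \ref{catad}, this proves Theorem \ref{intro}.

\begin{cor}
The free exact $\V$-category on a small regular $\C$ is $\K=\DEF(\Reg(\C,\V),\V)$.
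\end{cor}
\begin{proof}
Any small exact $\B$ is equivalent to some $\DEF(\D,\V)$. Under transposition, the restriction $\Reg(\K,\B)\to\Reg(\C,\B)$ becomes composition with the equivalence $\Reg(\K,\V)\to\Reg(\C,\V)$.
\end{proof}

To recognize exact categories in examples, it is enough to look at $\Lambda$-kernels.

\begin{prop}\label{criterion}
A small regular $\C$ is exact if and only if the following holds: each family of subobjects $(K_q\rightarrowtail A^Y)_{q\in\Lambda}$ which is sent by every regular $M:\C\to\V$ to the $\Lambda$-kernel of a cover is itself the $\Lambda$-kernel of a cover.
\end{prop}
\begin{proof}
Assume the condition, and let $K$ be a congruence with $K(1_I)=A$. For $q:Y\to X$ in $\Q$, the epimorphism $1_Y\to q$ makes $K(q)$ a subobject of $A^Y$. By Proposition \ref{kernel}, each $MK$ is the kernel of a cover $e_M$. So there is a cover $e$ in $\C$ with $K_q(e)=K(q)$ for $q\in\Lambda$. By Lemma \ref{eff} we have $Me\cong e_M$. Hence the subobjects $K_q(e)$ and $K(q)$ agree in every $M$, for all $q\in\Q$, and $K\cong K(e)$ by Theorem \ref{Barr}.

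Conversely, let $\C$ be exact, and take a family as in the statement, with covers $e_M:MA\to FM$. Being effective, $e_M$ is the pushout of $\sum_q q\otimes MK_q$ along $\sum_qY\otimes MK_q\to MA$. So $F$ is a $\V$-functor which preserves $\lambda$-filtered colimits. If $M=\lim M_j$ is a product or an $\I$-inserter, then $\lim e_{M_j}$ is a cover with the same $\Lambda$-kernel as $e_M$; so $F$ preserves this limit. Thus $F$ is definable. By Theorems \ref{Barr} and \ref{Makkai}, the $e_M$ come from a cover in $\C$ with the required $\Lambda$-kernel.
\end{proof}

\begin{cor}\label{quasi}
Let $\V$ be a symmetric monoidal finitary quasivariety, as in Example \ref{examples}(ii). The small exact $\V$-categories are those which are regular in the sense of \cite{LT20}, and in which an equivalence relation is a kernel pair whenever every representable sends it to a kernel pair in $\V$. Their covers are the regular epimorphisms. In particular, if $\V$ is a variety then Theorem \ref{main} is Theorem \ref{LT}.
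\end{cor}
\begin{proof}
Regularity in \cite{LT20} means that $\C$ is lex, $\C_0$ is regular, and regular epimorphisms are stable under powers by $\PP$. With the regular epimorphisms as covers, only (R3) needs checking. If each $f^P$ is a regular epimorphism and $m$ is the image of $f$, then each $m^P$ is invertible. So $m$ is invertible, as $\PP$ is a strong generator.

Now let $\C$ be small and regular in our sense, and consider an equivalence relation in it. If the representables send it to kernel pairs, so do their filtered colimits, and hence so do all regular $M$. Conversely, if all regular $M$ do, then $\ev$ sends it to the kernel pair of its pointwise coequalizer. Applying $[\D,\V](\ev C,-)$ and Theorem \ref{Barr}, we see that $\C(C,-)$ sends it to a kernel pair.

By Proposition \ref{criterion}, exactness therefore says that these relations are kernel pairs of covers. In that case every kernel pair has a cover as its coequalizer, so the covers are the regular epimorphisms and $\C$ is regular in the sense of \cite{LT20}. Finally, in a variety every equivalence relation is a kernel pair.
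\end{proof}

\begin{es}
In $\bo{Pos}$, the $\Lambda$-kernel of a cover with domain $A$ amounts to a preorder on $A$ containing the given order. This is a finite-limit condition, so it is preserved and reflected by $\ev$. Exactness thus says that every order-embedded, reflexive, transitive relation on $A$ containing $A^{\bo2}$ is the comma object of a cover with itself. Every map then factors as a cover followed by an embedding, so the covers are the maps left orthogonal to embeddings. We obtain the exact categories of \cite{KV17}; see also \cite{AS21}. Theorem \ref{main} makes them dual to the definable $\bo{Pos}$-categories, with the locally monotone functors which preserve products and filtered colimits.
\end{es}

\section{The Two-Dimensional Case}\label{two}

In this section $\bo{Cat}$ has the canonical structure. We use two facts from \cite{BKPS89}. First, flexible limits are those generated by products, inserters, equifiers, and splittings of idempotents. So definable 2-categories have them, and a 2-functor is definable just when it preserves flexible limits and $\lambda$-filtered colimits. Second, every weight receives a pointwise surjective equivalence from a flexible weight.

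It is known that an accessible 2-functor preserving flexible limits is covered by some representable; see \cite{BLV23}, and its use in \cite{LT24}. What we need is that the covering object can be taken to be $\lambda$-presentable in $\LL$. The idea is to split a pseudo-idempotent by a finite limit.

\begin{prop}\label{catad}
The canonical structure on $\bo{Cat}$ is adequate.
\end{prop}
\begin{proof}
Let $F:\D\to\bo{Cat}$ be definable. Take $\A$ as in Remark \ref{size}, large enough to contain $RA$ for every $A\in\LL_\lambda$. By that remark we may restrict all functors to $\A$. Call a transformation {\em basic} if it has the form $E_f$ with $f$ in $\LL_\lambda$.

{\em Step 1.} Choose a cover $p:W\to F$ with $W:\A\to\bo{Cat}$ flexible. Let $S\in\D$ be the $W$-weighted limit of the inclusion $\A\to\D$. Since $F$ preserves it, $p$ factors through the limit cone $W\to E_S$. By Corollary \ref{factor} we obtain $A\in\LL_\lambda$ and
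$$s:W\to E_A,\qquad\eta:E_A\to F,\qquad\eta s=p.$$
By Yoneda, and since $p_{RA}$ is surjective on objects, there is $t:E_{RA}\to W$ with $pt=\eta E_{r_A}$. The composite $st$ is induced by a map $A\to RA$, which factors through a small subcomplex $B$. This gives basic maps $c,d:E_B\to E_A$ and a map $b:E_{RA}\to E_B$, where $b$ and $c$ are covers by \eqref{cell}, and
$$cb=E_{r_A},\qquad db=st.$$
Then $\eta db=pt=\eta cb$, and so $\eta d=\eta c$. Call this map $\theta:E_B\to F$. It is pointwise surjective on objects, because $\eta$ and $c$ are.

{\em Step 2.} Let $y,y'$ be objects of $E_BT$, and $\psi:\theta y\to\theta y'$ an arrow. Choose $z,z'$ with $bz=y$ and $bz'=y'$. There is a unique $\tilde\psi:tz\to tz'$ with $p\tilde\psi=\psi$, and we put
$$\sigma_{y,y'}(\psi)=s\tilde\psi:dy\to dy'.$$
This does not depend on the choices. Indeed, two lifts of $y$ are joined by an isomorphism $\zeta$ with $b\zeta=1$, and both $p$ and $s$ send $t\zeta$ to an identity. It follows that $\sigma$ is natural in $T$ and preserves composites and identities. Moreover
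\begin{equation}\label{sigma}
\eta\sigma_{y,y'}(\psi)=\psi,\qquad\sigma_{y,y'}(\theta\phi)=d\phi\quad\text{for }\phi:y\to y',
\end{equation}
where the second equation is seen by lifting $\phi$ along $b$.

{\em Step 3.} Let $HT$ be the following category. An object is an isomorphism $\tau:y_0\to y$ in $E_BT$ with $cy_0=dy$. A morphism $\tau\to\tau'$ is a pair $(\phi_0,\phi)$ with $\phi\tau=\tau'\phi_0$ and $c\phi_0=d\phi$. This is a finite limit of basic maps and powers, so $H\cong E_{B'}$ for some $B'\in\LL_\lambda$. In $HT$ we always have $\theta y_0=\theta y$ and $\theta\phi_0=\theta\phi$. Let $GT\subseteq HT$ be the full subcategory where $\theta\tau=1$. We claim that the map $G\to F$ sending $\tau$ to $\theta y$ is a cover.

Given $w\in FT$, choose $y_1,y,y_0$ in turn with $\theta y_1=w$, $cy=dy_1$, and $cy_0=dy$. Then $\theta y=\theta y_0=w$. As $c$ is fully faithful, there is an isomorphism $\tau:y_0\to y$ with $c\tau=\sigma_{y,y_1}(1_w)$. It lies in $GT$ by \eqref{sigma}, and maps to $w$.

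Next take $\tau,\tau'\in GT$ and $\psi:\theta y\to\theta y'$. A morphism $(\phi_0,\phi)$ over $\psi$ must satisfy
$$c\phi_0=\sigma_{y,y'}(\psi),\qquad\phi=\tau'\phi_0\tau^{-1},$$
and these equations determine it. Conversely, if we define $\phi_0$ and $\phi$ by them, then $\theta\phi=\theta\phi_0=\psi$. So $d\phi=\sigma_{y,y'}(\psi)=c\phi_0$, as required. This proves the claim.

{\em Step 4.} For $\tau\in HT$ put $\mu_\tau=\sigma_{y_0,y}(1):dy_0\to dy$. For a morphism $(\phi_0,\phi):\tau\to\tau'$ we have
$$d\phi\circ\mu_\tau=\sigma_{y_0,y'}(\theta\phi)=\sigma_{y_0,y'}(\theta\phi_0)=\mu_{\tau'}\circ d\phi_0.$$
So $\tau\mapsto\mu_\tau$ defines a 2-natural transformation $H\to E_A^{\bo2}\cong E_{\bo2\cdot A}$. The assignment $\tau\mapsto d\tau$ defines another, which is basic. By \eqref{sigma}, $d\tau=\mu_\tau$ if and only if $\theta\tau=1$; thus $G$ is their equalizer.

By Lemma \ref{local} there is a basic cover $E_{B''}\to H$ whose composite with $\mu$ is basic. The pullback of this cover along $G\to H$ is a cover of $G$. Its domain is an equalizer of two basic maps, and so is $E_C$ for some $C\in\LL_\lambda$. The composite $E_C\to G\to F$ is the required cover.
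\end{proof}

Following \cite{GT26}, a 2-category with finite limits is {\em isoregular} if each kernel pair with fully faithful projections has a fully faithful coequalizer, and fully faithful regular epimorphisms are stable under pullback. This strengthens a notion from \cite[Section 7]{BG14}. Isoregular 2-functors preserve finite limits and fully faithful regular epimorphisms. It is shown in \cite[Section 2]{GT26} that, in an isoregular 2-category, each fully faithful map factors as a fully faithful regular epimorphism followed by a monomorphism.

\begin{teo}\label{iso}
Let $\C$ be a small isoregular 2-category, and $\D$ the 2-category of isoregular 2-functors $\C\to\bo{Cat}$.
\begin{enumerate}
\item The evaluation 2-functor $\C\to[\D,\bo{Cat}]$ is fully faithful.
\item Its essential image consists of all 2-functors preserving flexible limits and filtered colimits if and only if every equivalence relation in $\C$ with fully faithful projections is a kernel pair.
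\item The small isoregular 2-categories with this property are exactly the objects of $\bo{Cat}\text{-}\bo{Ex}$ for $\lambda=\omega$, and so are dual to the definable 2-categories.
\end{enumerate}
\end{teo}
\begin{proof}
We check that $\C$ is regular, with the fully faithful regular epimorphisms as covers. By the factorization just recalled, these are the fully faithful strong epimorphisms, which gives (R1). The map $\langle i_1,f\rangle$ is invertible just when $f$ is fully faithful, and $\langle i_2,f\rangle$ just when $f$ is faithful; this gives (R2). Condition (R4) is clear. Let $f$ be as in (R3). Then $\langle i_2,f\rangle$ is a monomorphism through which a regular epimorphism factors, so $f$ is faithful. Now $\langle i_1,f\rangle$ is a monomorphism too, so in the same way $f$ is fully faithful. As $f=\langle i_0,f\rangle$ is a strong epimorphism, it is a cover. Thus (1) follows from Theorem \ref{Barr}.

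In $\bo{Cat}$, an equivalence relation $\sim$ on $A$ is the kernel pair of a surjective equivalence if and only if its projections are fully faithful. One direction holds since fully faithful functors are stable under pullback. For the other, if $x\sim x'$ and $y\sim y'$ then each arrow $x\to y$ is related to exactly one arrow $x'\to y'$. So the classes of objects and arrows form a category, to which $A$ maps by a surjective equivalence with kernel pair $\sim$.

Full faithfulness of a morphism is preserved and reflected by $\ev$. So by Proposition \ref{criterion}, a small regular 2-category is exact just when each equivalence relation with fully faithful projections is the kernel pair of a cover. With Theorem \ref{Makkai}, this gives (2).

In a small exact 2-category the covers are fully faithful, by Theorem \ref{Barr}, and each kernel pair with fully faithful projections has a cover as its coequalizer. So the covers are precisely the fully faithful regular epimorphisms, and the 2-category is isoregular. Hence (3) follows from Theorem \ref{main}.
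\end{proof}

By \cite[Section 9]{LR12}, the accessible 2-categories with flexible limits are, up to equivalence, the small injectivity classes in locally presentable 2-categories, relative to the surjective equivalences. These are the 2-categories which are definable for some $\lambda$. We obtain the following form of a characterization anticipated in \cite{GT26}.

\begin{cor}
A 2-category is accessible with flexible limits if and only if, for some $\lambda$, it is equivalent to $\Reg(\C,\bo{Cat})$ for a small exact $\C$.\qed
\end{cor}

\section{The Simplicial Case}\label{simp}

Theorem \ref{main} applies to $\bo{sSet}$ with the structures of Example \ref{examples}(i). We end by showing that it fails for the two other natural choices of covers. For the trivial fibrations, Theorem \ref{Barr} still holds; nevertheless:

\begin{prop}
Let $\V=\bo{sSet}$, with the trivial fibrations as covers and with any $\lambda$. There is a locally finitely presentable $\V$-category $\LL$ for which the evaluation $\LL\to\Reg(\DEF(\LL,\V),\V)$ is not an equivalence. In particular this structure is not adequate.
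\end{prop}
\begin{proof}
A reflexive relation $\leadsto$ on a set determines a simplicial set, whose $n$-simplices are the tuples $(x_0,\dots,x_n)$ with $x_k\leadsto x_l$ for $k\le l$. Let $\LL$ consist of these simplicial sets, equipped with an endomorphism $u$ such that $ux\leadsto ux'$ for all vertices $x,x'$. In the $\V$-category of simplicial sets with an endomorphism, $\LL$ is closed under limits, powers, and filtered colimits. So it is locally finitely presentable \cite[2.48]{AR94}.

Define $F:\LL\to\V$ by $FT=\emptyset$ if $T$ is empty, and $FT=1$ otherwise. It preserves products and filtered colimits. Consider an $\I$-inserter $S'\to S$ of a map $\partial\Delta^n\to\LL(S,T)$, with $n\ge1$ and vertices $f_0,\dots,f_n$. Preservation by $F$ means that $S'$ is nonempty whenever $S$ is. For any vertex $x$ of $S$, the vertices $f_kux=uf_kx$ span a simplex of $T$, and so $ux$ lifts to $S'$. Thus $F$ is definable.

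Suppose that $\DEF(\LL,\V)$ is small and the evaluation is an equivalence. Then $F$ has the form $E_L$ for a presentation of $\LL$ as a definable subcategory. By \eqref{cell} there is a cover $\LL(S,-)\to F$ for some $S\in\LL$. This $S$ is nonempty, and maps to every nonempty object. In particular it maps to $\mathbb N$, with the total relation and the successor function. A vertex $a$ of $S$ with least image in $\mathbb N$ is not in the image of $u$.

Let $T$ have vertices $(x,k)$, for $x$ a vertex of $S$ and $k\in\{0,1\}$, with $u(x,k)=(ux,k)$. Put $(x,k)\leadsto(x',l)$ if $k=l$, or if both $x$ and $x'$ are in the image of $u$. Then $T\in\LL$. The two inclusions $S\to T$ are not joined by an edge of $\LL(S,T)$, because $(a,0)\not\leadsto(a,1)$. So $\LL(S,T)\to FT=1$ is not a trivial fibration, which is a contradiction.
\end{proof}

The epimorphisms of $\bo{sSet}$ do not satisfy (B1), since they are not stable under powers by $\Delta^1$. One might hope to keep them as covers and drop all mention of projective powers from Theorem \ref{LT}. This fails too.

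\begin{es}
Let $\B$ be the closure of the functors $[X,-]$, for finite $X$, under finite weighted limits and quotients of equivalence relations, in the finitary simplicial endofunctors of $\bo{sSet}$. It is small and lex, $\B_0$ is Barr-exact, and its regular epimorphisms are pointwise.

Let $N:\B\to\bo{sSet}$ be lex and preserve regular epimorphisms. Its restriction to the functors $[X,-]$ is $[-,T]$ for some $T$. Since $\B([X,-],G)\cong GX$, the left Kan extension of this restriction is $\ev_T$. The comparison $\ev_T\to N$ is invertible on the generators, and hence on all of $\B$. So the models of $\B$ form a simplicial category equivalent to $\bo{sSet}$.

The coskeleton $\operatorname{cosk}_0$ is a simplicial endofunctor which preserves products and filtered colimits. It is not in $\B$, because every member of $\B$ preserves discrete simplicial sets and $\operatorname{cosk}_0$ does not. Thus the image theorem fails for $\B$.
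\end{es}

\end{document}
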